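# How many pebbles can be hidden when the output alphabet is unary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pebble transducers are nested two-way transducers that mark the positions of their pending calls, whereas blind transducers use no marks. For unary outputs, Douéneau-Tabot proved that one can decide whether a pebble transducer has a blind equivalent.

We extend this theorem to every number of pebbles. The *width* of a function is the least $d$ such that it is a sum of Hadamard products of functions computed by $d$-pebble transducers. Width 1 is the blind case. We prove that the width is computable, that an optimal decomposition can be built, and that each level of this strict hierarchy is characterized by a pumping property.

## 1 Introduction

A two-way transducer is a deterministic two-way automaton that writes an output along its run. Letting such machines call one another gives the polyregular functions [2]. All outputs are unary here, so a machine computes a function $A^*\to\mathbb N$.

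**Pebbles and blind calls.** A $d$-pebble transducer consists of $d$ nested two-way transducers, and each call marks the position where it was made. In the blind transducers of Nguyễn, Noûs and Pradic [10], every submachine receives the unmarked input. With unary outputs, they compute exactly the sums of Hadamard (pointwise) products of functions computed by 1-pebble transducers [5, Theorem 3.4]. These functions are called *polyblind*.

**A hierarchy of rational series.** We say that a function has *width at most $d$* if it is a sum of Hadamard products of functions computed by $d$-pebble transducers.

Equivalently, it is computed by a nested transducer in which each call either adds a mark or erases all marks, and at most $d-1$ marks are ever present. Indeed, a $d$-pebble transducer can count the outermost erasing calls to a given submachine. Conversely, a product is obtained by turning output letters into erasing calls.

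The width thus measures how many positions must be visible together. For instance, $|w|_{a_1}\cdots|w|_{a_k}$ has width 1, while $a^{n_1}b\cdots a^{n_m}b\mapsto\sum_i n_i^k$ has width $k$.

**Class membership problems.** Douéneau-Tabot decided width 1, first for 2-pebble transducers [4] and then in general [5, Theorem 4.6]. His thesis [7] also treats outputs in $\mathbb Z$. The minimization results of [4, 6, 8, 10] concern a different parameter, the total nesting depth, which they determine from the growth rate. To our knowledge, no level $d\ge2$ was known to be decidable.

Our main result, Theorem 3.4, decides every level. The criterion of [5], repetitiveness, is preserved by differences, and the induction in that paper depends on this. For $d=2$ no such criterion exists: a difference of two functions of width at most 2 can have width 3 (Example 3.6). We therefore work with cones, and show that the terms of high degree can compensate for negative terms of lower degree.

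The induction on the degree and the use of frontiers in factorization forests come from [4, 5]. Signed functions, studied in [3], arise in the induction, so we allow them as inputs. Lopez [9] decided which commutative signed functions are polyregular, by translating polynomials. Our truncation of runs has a similar purpose, and is reminiscent of the residual transducers of [3].

**Outline.** Section 2 collects the tools and Section 3 states the theorem. Section 4 reduces it to a descent in degree, which is proved in Sections 5 and 6. Two routine proofs are in the appendix.

## 2 Preliminaries

We write $[i{:}k]=\{i,\dots,k\}$, and $w[i{:}k]$ and $w[i{:}]$ for factors and suffixes. Matrices are compared entrywise. On $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$, let $\operatorname{cap}_K(x)=\min(x,K)$. Capping the operands does not change the capped value of a sum or product.

**Counting functions.** *Definable* means definable in monadic second-order logic on the input word. A *counting function of arity $a$* sums a weight over all $a$-tuples of positions. The weight takes finitely many rational values, each on a definable set.

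Let $\mathcal P_a$ be the vector space spanned by the counting functions of arity at most $a$, and let $\mathcal P_{-1}=\{0\}$. Each such function is *recognized* by a morphism into a finite monoid. This means that the weights depend only on the order of the positions, their letters, and the images of the factors between and around them.

**Theorem 2.1** ([4, 8]; see [5, Theorems 2.10, 3.3 and 3.6]). *For $f:A^*\to\mathbb N$ and $a\ge1$, the following are effectively equivalent:*

1. *$f$ is computed by an $a$-pebble transducer;*
2. *$f$ is a sum of counting functions of arity at most $a$ with weights in $\mathbb N$;*
3. *$f$ counts the accepting runs of a nondeterministic automaton, and $f(w)=O(|w|^a)$.*

Items 2 and 3 are also equivalent for $a=0$. They apply to the number of members of any definable family of tuples or runs, provided that this number is $O(|w|^a)$. Equality of functions of $\mathcal P_a$ is decidable, since they are rational series [1].

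Fix $d\ge1$. A *generator* is a function computed by a $d$-pebble transducer. Let $\mathcal C$ be the set of nonnegative rational combinations of products of generators. Write $f\preceq f'$ if $f'-f\in\mathcal C$. Such inequalities between members of $\mathcal C$ can be added and multiplied.

**Lemma 2.2.** *An integer-valued function has width at most $d$ if and only if it belongs to $\mathcal C$.*

**Automata.** Finitely many generators can be written $g(w)=I_g\,\rho(w)\,J_g$. Here $I_g,J_g$ are $0/1$ vectors, and $\rho(w)_{ss'}$ counts the runs from $s$ to $s'$ in one automaton with $n\ge1$ states. After trimming, polynomial growth ensures $\rho(w)_{ss}\le1$.

Let $\mu:A^*\to M$ be a surjective morphism onto a finite monoid, such that $\mu(w)$ determines the support of $\rho(w)$. We call $\mu(w)$ the *type* of $w$, and also view it as a relation on states.

For an idempotent $e$, let $L_e=\mu^{-1}(e)$. A state $r$ is *looping* if $(r,r)\in e$. Let $e^\sharp$ consist of the pairs $(s,s')$ such that $(s,r),(r,r'),(r',s')\in e$ for some distinct looping states $r,r'$. A *component* is a strongly connected component of the automaton.

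**Lemma 2.3.** *Let $e$ be idempotent, $x,y\in L_e^n$ and $v\in L_e$.*

1. *We have $ee^\sharp=e^\sharp e=e^\sharp$, and each pair of $e^\sharp$ joins distinct components. If each pair of $R\subseteq e$ joins distinct components, then $eRe\subseteq e^\sharp$.*
2. *If $z\in L_e^k$, the entries of $\rho(z)$ on $e^\sharp$ are at least $k-2$.*
3. *The matrices $\rho(xvy)$ and $\rho(xy)$ agree outside $e^\sharp$.*
4. *We have $\rho(yvy)\ge\rho(y)$ and $\rho(v^{n+1})\ge\rho(v^n)$.*

The map $\mu_K=(\mu,\operatorname{cap}_K\rho)$ is a morphism into a finite monoid. A word is *$K$-stable* if its image is idempotent.

**Corollary 2.4.** *Let $e$ be idempotent and $v\in L_e$.*

1. *Every word of $L_e^{K+2n}$ is $K$-stable. If $x,y\in L_e$ are $K$-stable, then $\mu_K(xvy)=\mu_K(xy)$, and $\rho(x)$ is at least $K$ on $e^\sharp$.*
2. *For $Z=\rho(v)$ and $k\ge1$, the matrix $Z^{2n}(Z^k-1)$ is nonnegative and supported in $e^\sharp$. Its $n$-th power is zero. Hence $t\mapsto Z^t$ is eventually polynomial and nondecreasing.*

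*Proof.* For item 1, use Lemma 2.3(2, 3), replacing stable words by high powers. For item 2, use Lemma 2.3(1, 3, 4). ∎

**Leading coefficients.** Let $\chi\in\mathcal P_a$. When the $t_i$ are large multiples of a suitable integer, $\chi(c_0u_1^{t_1}c_1\cdots u_a^{t_a}c_a)$ is a polynomial of degree at most $a$. Denote its coefficient in $t_1\cdots t_a$ by $\operatorname{lead}_\chi(c_0,u_1,\dots,u_a,c_a)$.

Suppose that the $u_i$ have idempotent images under a morphism recognizing $\chi$. Then this coefficient is the total weight of the tuples of $c_0u_1^3c_1\cdots u_a^3c_a$ that meet each middle copy. Indeed, the tuples meeting an inner copy of every $u_i$ contribute this weight times $\prod_i(t_i-2)$. The others contribute a sum of terms, each independent of some $t_i\ge3$.

In particular, after passing to powers of the $u_i$, nonnegative weights give nonnegative leading coefficients.

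**Factorization forests.** A *$\mu$-forest* of a nonempty word is an ordered tree whose leaves spell the word. Each inner node either has two children or is a *list*, meaning that it has at least three children, all of one idempotent type. By Simon's theorem [11], there is always a forest of height at most $H:=3|M|$. One can be chosen definably [2, Lemma 6.5].

## 3 Membership problem from polyregular to bounded width

Our pumping property iterates $j$ factors of a word, and examines how the output depends on their arrangement inside nested repetitions. Arrangements are described by trees.

**Definition 3.1 (Shapes and patterns).** Let $j\ge1$. A *shape* is a finite tree with three sorts of vertices, called *kinds*, *holes* and *slots*. The root is a kind. The children of a kind are holes or slots, and the children of a hole are kinds, in a fixed order. The leaves are exactly the slots, numbered $1,\dots,j$.

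A *pattern* is a finite tree whose nodes have kinds, its root having the root kind. A node of kind $\kappa$ has, for each hole of $\kappa$, a possibly empty sequence of children whose kinds lie directly below that hole. If slot $i$ is a child of $\kappa$, the node may hold *token $i$*. Each token occurs at most once, and the pattern is *complete* if all tokens occur.

We use the following vocabulary.

- A *bud* is a non-root node without children or tokens. A pattern is *reduced* if it has no bud.
- The *degree* of a pattern is its number of tokens and buds.
- $\operatorname{core}(p)$ is obtained by deleting the non-root nodes whose subtree has no token.
- $[p](T)$ counts the *occurrences* of $p$ in $T$, that is, the ways of obtaining $p$ by deleting tokens and proper subtrees.

A *monomial* is a formal product $\pi=[p_1]\cdots[p_r]$ in which each token occurs exactly once and **each $p_l$ has degree at most $d$**. Factors of degree zero equal 1 and are ignored. We view $\pi$ as a function on complete patterns. Its degree is the sum of the degrees, its core is taken factor by factor, and it is reduced if all its factors are. A reduced monomial depends only on the core of its argument.

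**Definition 3.2 (Scheme).** A *scheme* consists of a shape, a word $x_i\in A^*$ for each slot $i$, and a word $w_\kappa$ for each kind $\kappa$. The word $w_\kappa$ contains letters of $A$ and exactly one occurrence of each child of $\kappa$.

Fix also triples of words $\xi_i=(\alpha_i,u_i,\beta_i)$, an integer $m\ge1$, and $t\in\mathbb N^j$. The *word of a node* of kind $\kappa$ is obtained from $w_\kappa$ as follows.

- Slot $i$ becomes $x_i^m\alpha_iu_i^{m+t_i}\beta_ix_i^m$ if the node holds token $i$. Otherwise it becomes the same word with $t_i=0$.
- A hole with children $v_1,\dots,v_k$ becomes $z^m\,z[v_1]z^{m-1}\cdots z[v_k]z^{m-1}$. Here $z$ concatenates the words of one bud of each kind directly below the hole. In $z[v]$, the word of $v$ replaces that of the bud of the same kind.

Let $W_m(T,t)$ be the word of the root of $T$.

From now on, "$m$ is large" means that $m$ is the factorial of a large enough integer. For $f\in\mathcal P_k$ and large $m$, the map $t\mapsto f(W_m(T,t))$ is a polynomial on $(m\mathbb N)^j$. For complete $T$, let $\partial_mf(T)$ be its coefficient in $t_1\cdots t_j$.

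**Definition 3.3 (Separable function).** A function $f\in\mathcal P_k$ is *$d$-separable* if $f\ge0$ and, for all schemes and triples and all large $m$, the function $\partial_mf$ is a nonnegative combination of monomials.

**Theorem 3.4.** *Let $d\ge1$, and let $f$ be computed by a pebble transducer with unary output, or be the difference of two such functions. Then $f$ has width at most $d$ if and only if it is $d$-separable. This property is decidable, uniformly in $d$, and a decomposition can be built when it holds.*

*In particular, the width of a polyregular function with unary output is computable.*

**Example 3.5.** The function $a^{n_1}b\cdots a^{n_r}b\mapsto\sum_in_i^k$ has width exactly $k$, so the hierarchy is strict. It is computed by a $k$-pebble transducer.

For the lower bound, let the root word be a single hole. Put below it one kind, whose word consists of $k$ slots followed by $b$. Take $u_i=a$ and $x_i=\alpha_i=\beta_i=\varepsilon$. Then $\partial_mf(T)$ is $k!$ if all tokens are in one node, and $0$ otherwise. A monomial is positive on the pattern obtained by gluing its factors at their roots. If $d<k$, then $\partial_mf$ vanishes on that pattern, so no monomial can be used.

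**Example 3.6.** Let $\#v$ count the occurrences of $v$ as a scattered subword, and let
$$f=\#abc+\#bca+\#cab=\#ab\cdot\#c+\#bc\cdot\#a-\#ac\cdot\#b.$$
This is a difference of functions of width at most 2, but it has width 3.

Take one hole with three kinds below it, each consisting of a slot, and iterate $a,b,c$ respectively. Then $\partial_mf$ indicates whether the tokens are in the order $123$, $231$ or $312$. For $d=2$, each monomial has a factor with a single token. When gluing, this token can be put before or between the other two. One of these choices makes $\partial_mf$ vanish.

## 4 Separable functions and valid decompositions

A *$j$-decomposition* of $f$ is an identity
$$cf=h+\psi,\qquad h=\sum_{(g_1,\dots,g_r)\in\mathcal T}g_1\cdots g_r.$$
Here $c$ is a positive integer, $\mathcal T$ is a finite multiset of tuples of generators, and $\psi\in\mathcal P_j$ has integer weights. It comes with an automaton and a morphism $\mu$ as in Section 2, where $\mu$ also recognizes $\psi$. A $j$-decomposition exists exactly when $f\in\mathcal C+\mathcal P_j$.

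Definition 4.7 introduces *valid* decompositions, for which we prove the following.

**Proposition 4.1.** *Every function of $\mathcal C$ is $d$-separable.*

**Proposition 4.2.** *Every decomposition of a $d$-separable function is valid. The invalid decompositions of a given function can be enumerated.*

**Proposition 4.3.** *If $f$ has a valid $j$-decomposition, then $f\in\mathcal C+\mathcal P_{j-1}$.*

*Proof of Theorem 3.4.* By Lemma 2.2, the question is whether $f\in\mathcal C$. If so, then $f$ is $d$-separable and all its decompositions are valid. Otherwise, take the least $j\ge0$ with $f\in\mathcal C+\mathcal P_j$. By Proposition 4.3 the $j$-decompositions of $f$ are invalid, so $f$ is not $d$-separable.

The algorithm searches in parallel for an expression of $f$ as a sum of products of generators, and for an invalid decomposition. Exactly one search succeeds. ∎

### 4.1 Functions of bounded width are separable

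Given an automaton and its morphism $\mu$, a scheme is *typed* if:

- each branch of the shape has at most $H$ holes;
- each $x_i$ has an idempotent type $e_i$, which we assign to slot $i$;
- each hole is assigned an idempotent $e$, and $w_\kappa$ evaluates to $e$ for every kind $\kappa$ directly below it.

Its *signature* records the shape, these idempotents, the order of the children in each $w_\kappa$, and the types of the factors between and around them. For fixed $j$ there are finitely many signatures.

An *$e$-direction* is a triple $(\alpha,u,\beta)$ such that $\mu(u)$ is idempotent and $\mu(\alpha u\beta)=e$. With a typed scheme, $\xi_i$ is always an $e_i$-direction.

For a typed scheme, we attach a relation on states to each node of a pattern. A bud in a hole of type $e$ gets $e^\sharp$. Any other node gets the composition, along $w_\kappa$, of:

- the type of each letter;
- $e_i^\sharp$ for slot $i$ if the node holds its token, and $e_i$ otherwise;
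- $eR_1e\cdots R_ke$ for a hole of type $e$ whose children have relations $R_1,\dots,R_k$.

We say that $g$ *supports* $p$ if the relation of the root links a state of $I_g$ to a state of $J_g$. This depends on the scheme only through its signature.

**Lemma 4.4.** *Fix a generator $g$, a scheme and triples. For large $m$ there are rationals $c_p\ge0$, zero when $\deg p>d$, with the following property. For every pattern $T$ and every set $B$ of its tokens, the coefficient of $\prod_{i\in B}t_i$ in $g(W_m(T,t))$ is*
$$\sum_{p\text{ with token set }B}c_p\,[p](T).$$
*In the typed case, $c_p>0$ implies that $g$ supports $p$.*

*Proof.* Choose $\omega$ such that all $\omega$-th powers in $M$ are idempotent. We expand the matrix of the word of a node in the stated form, with nonnegative matrix coefficients. The proof is by induction on its kind, from the leaves upwards.

In a slot, the coefficient of $t_i$ in $\rho(u_i^{m+t_i})$ is nonnegative for large $m$ and supported in $\mu(u_i^\omega)^\sharp$, by Corollary 2.4.

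In a hole, write $Z=\rho(z)$ and $\rho(z[v])=Z+Y_v$. By induction, $Y_v$ has an expansion over patterns rooted at $v$ other than the bud. Expand
$$Z^m\prod_v\bigl((Z+Y_v)Z^{m-1}\bigr).$$
Two consecutive chosen factors $Y_v$, with $k$ children skipped between them, are separated by
$$Z^{m-1+mk}=\sum_{r<n}\binom kr Z^{m-1}(Z^m-1)^r.$$
The two ends are similar. The binomial coefficient counts the ways of selecting $r$ skipped children as buds. Moreover, $Z^{m-1}(Z^m-1)^r$ is a power of $Z$ times $r$ factors $Z^{2n\omega}(Z^m-1)$. Each of these is nonnegative and supported in $\mu(z^\omega)^\sharp$. This proves the expansion.

The coefficient of $p$ is thus a product of nonnegative matrices, with one factor supported in some $e^\sharp$ for each token and each bud. If $c_p>0$, Lemma 2.3(2) gives words of length $O(k)$ with at least $k^{\deg p}$ accepting runs. Hence $\deg p\le d$.

In the typed case, the coefficient of $t_i$ in the whole slot is supported in $e_i^\sharp$, by Lemma 2.3(3). The product is then supported in the relation attached to $p$. ∎

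Multiplying these expansions proves Proposition 4.1.

### 4.2 Separable functions satisfy linear inequalities

Let $Q$ be the finite set of complete reduced patterns of a shape. We identify $\mathbb Q^Q$ with the functions on complete patterns that depend only on the core.

**Lemma 4.5.** *Suppose that a rational combination of monomials $\sum_\pi a_\pi\pi$ equals $F\in\mathbb Q^Q$. Then $F-\sum_{\pi\text{ reduced}}a_\pi\pi$ lies in the span of the $\operatorname{core}(\pi)$ with $\pi$ non-reduced and $a_\pi\ne0$.*

*Proof.* Take $q\in Q$. After each non-root node $v$, insert $k_v$ buds of the same kind. Each $[p]$ becomes a polynomial in the $k_v$. We evaluate it at $k_v=-1$ for all $v$.

First erase the tokens absent from $p$, which does not affect $[p]$. If $v$ is now a bud, it starts a series of $k_v+1$ identical buds. Setting $k_v=-1$ amounts to deleting that series. By repeating this, we delete all non-root nodes without a token of $p$ in their subtree.

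The remaining polynomial is zero unless $\operatorname{core}(p)$ occurs in $q$, and otherwise it depends only on $p$. Its value is therefore $\gamma_p\,[\operatorname{core}(p)](q)$ for a constant $\gamma_p$, which is 1 if $p$ is reduced. Now apply this evaluation to the identity. ∎

Fix a $j$-decomposition with $j\ge1$, and a signature. Let $\Phi$ be the finite set of non-reduced monomials $[p_1]\cdots[p_r]$ such that, for some $(g_1,\dots,g_r)\in\mathcal T$, each $g_l$ supports $p_l$.

Other expressions of the same function may use other monomials. To account for them, let $\Phi^+\supseteq\Phi$ consist of the monomials that have $b_\pi>0$ in some identity
$$\sum_{\pi\in\Phi}a_\pi\pi=\sum_{\pi\text{ non-reduced}}b_\pi\pi+F,\qquad a_\pi,b_\pi\ge0,\quad F\in\mathbb Q^Q.\tag{1}$$

**Lemma 4.6.** *The set $\Phi^+$ is finite and computable. There is an identity*
$$\sum_{\pi\in\Phi}a_\pi\pi=\sum_{\pi\in\Phi^+}\bigl(b_\pi\pi+b'_\pi\operatorname{core}(\pi)\bigr),\qquad a_\pi\ge0,\quad b_\pi\ge1,\quad b'_\pi\in\mathbb Q.\tag{2}$$

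*Proof.* The functions $[T]$, for complete $T$, are linearly independent by triangularity. Grouping tuples of occurrences by their union writes a monomial as a computable nonnegative combination of them. The largest degree that appears is the degree of the monomial, attained by gluing at the roots.

Thus the right side of (1) uses no degree larger than those in $\Phi$. Only finitely many monomials remain, and linear programming tests each of them. For (2), add one witnessing identity for each member of $\Phi^+$, rescale, and apply Lemma 4.5. ∎

Define the polyhedral cone
$$\Lambda=\operatorname{cone}\{\text{reduced monomials}\}+\operatorname{span}\{\operatorname{core}(\pi):\pi\in\Phi^+\}\subseteq\mathbb Q^Q.$$
Compute finitely many integer linear forms $\lambda$, the *tests* of the signature, such that the inequalities $\lambda\ge0$ define $\Lambda$. Tests are nonnegative on reduced monomials.

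We now express the reduced part of $\partial_m(h+\psi)$. Let $\xi=(\alpha,u,\beta)$ with $\mu(u)$ idempotent. The vector $\theta(\xi)\in\mathbb N^{M\times A\times M}$ counts the positions of the middle $u$ in $\alpha u^3\beta$ according to their prefix type, letter and suffix type. We write $\theta(u)$ for $\theta(\varepsilon,u,\varepsilon)$. Let
$$\delta(\xi)=\lim_{t\to\infty}\bigl(\rho(\alpha u^{t+1}\beta)-\rho(\alpha u^t\beta)\bigr),$$
a matrix over $\mathbb N\cup\{\infty\}$. For a typed scheme, the description of leading coefficients gives
$$\partial_m\psi=\Psi(\theta(\xi_1),\dots,\theta(\xi_j))\in\mathbb Q^Q.$$
Here $\Psi$ is multilinear, has integer coefficients, and depends only on the signature.

Let $p$ be reduced, with tokens $i_1,\dots,i_a$ from left to right. The factors $\alpha_iu_i^{m+t_i}\beta_i$ of these tokens cut $W_m(p,t)$ into $a+1$ *gaps*. As $m\to\infty$, the matrices of the gaps converge to matrices $C_{p,0},\dots,C_{p,a}$ over $\mathbb N\cup\{\infty\}$.

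These limits are computable and independent of the directions. Indeed, by Lemma 2.3, $\rho(x_i^mvx_i^m)$ tends to $\infty$ on $e_i^\sharp$ and to $\rho(x_i)^{2n}$ elsewhere, whatever the words $v\in L_{e_i}$ are. The powers of $z$ are handled in the same way, by induction.

For such a family $C$, vectors $\theta_1,\dots,\theta_j$ and matrices $D_1,\dots,D_j$, put
$$g(p;C,D)=I_g\,C_{p,0}D_{i_1}C_{p,1}\cdots D_{i_a}C_{p,a}\,J_g,$$
$$F(C,\theta,D)=\Psi(\theta)+\sum_{(g_l)\in\mathcal T}\ \sum_{(p_l)}\Bigl(\prod_lg_l(p_l;C,D)\Bigr)\prod_l[p_l].\tag{3}$$
The inner sum ranges over the tuples that form reduced monomials. We define $\lambda F(C,\theta,D)$ by applying $\lambda$ term by term, which makes sense with infinite entries. It is nondecreasing in $C$ and $D$.

**Definition 4.7 (Valid decomposition).** A 0-decomposition is *valid* if $f\ge0$. For $j\ge1$, a $j$-decomposition is *valid* if
$$\lambda F\bigl(C,(\theta(\xi_i))_i,(\delta(\xi_i))_i\bigr)\ge0\tag{4}$$
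for all typed schemes with $j$ slots, all directions and all tests.

*Proof of Proposition 4.2.* The case $j=0$ is immediate, so let $j\ge1$. For large $m$, separability gives $\partial_mh+\partial_m\psi=\sum b_\pi\pi$ with $b_\pi\ge0$.

Expand $\partial_mh$ by Lemma 4.4. Its non-reduced monomials belong to $\Phi$, so those on the right belong to $\Phi^+$. By Lemma 4.5, the reduced part of $\partial_mh$, added to $\partial_m\psi$, lies in $\Lambda$.

For reduced $p$, the coefficient $c_p$ is found by taking $T=p$ in Lemma 4.4. The element of $\Lambda$ just obtained is therefore (3), evaluated at the actual gap matrices and at the derivatives at $m$ of the polynomials $t\mapsto\rho(\alpha_iu_i^t\beta_i)$.

These matrices tend to $C$ and $\delta(\xi_i)$, and their entries with a finite limit are eventually constant. Passing to the limit gives (4). Finally, every instance of (4) can be evaluated, so violations can be enumerated. ∎

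## 5 Truncating the generators

Inequality (4) may rely on infinite entries. We show that a part of $h$ of degree $j$ already suffices, uniformly over all schemes.

### 5.1 Runs of bounded cost

Order runs lexicographically, and let $K\ge1$. A run is *$K$-light* if fewer than $K$ runs with the same label and endpoints precede it. Factors of light runs are light. The *$K$-cost* of a run is the least number of transitions whose removal leaves only light factors.

Let $\rho_a^K(w)$ be the matrix counting the runs of cost at most $a$. It is nondecreasing in $K$, and its entries lie in $\mathcal P_a$ by Theorem 2.1.

It is optimal to remove the last transition of the shortest prefix that is not light. With $X_i=\operatorname{cap}_K\rho(w[1{:}i])$, $A_i=\rho(w[i])$ and $\rho^K_{-1}=0$, we get
$$\rho_a^K(w)=X_{|w|}+\sum_{i=1}^{|w|}(X_{i-1}A_i-X_i)\,\rho_{a-1}^K(w[i+1{:}]).\tag{5}$$

Let $\mu(u)$ be idempotent. For $a=1$ and $w=u^t$, the terms of this sum have period $|u|$ away from the ends. So
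$$\delta^K(u)=\lim_{t\to\infty}\rho_1^K(u^t)/t$$
exists and is a matrix over $\mathbb N$.

**Lemma 5.1.** *Let $K'=n^2K^3$, and let $\Gamma_a$ be the matrix of leading coefficients of $\rho_a^{K'}$. If the $u_i$ have idempotent types, then*
$$\Gamma_a(c_0,u_1,\dots,u_a,c_a)\ge\operatorname{cap}_K\rho(c_0)\prod_{i=1}^a\bigl(\delta^K(u_i)\operatorname{cap}_K\rho(c_i)\bigr).$$

*Proof.* Both sides scale in the same way when $u_i$ is replaced by a power. We may thus assume that the $u_i$ are idempotent for $\mu_{K'}$ and for a morphism recognizing the entries of $\rho_0^{K'},\dots,\rho_a^{K'}$.

We use induction on $a$, allowing in place of $\operatorname{cap}_K\rho(c_0)$ any matrix $0\le Z\le\rho(c_0)$ with entries at most $nK^2$. The case $a=0$ is clear.

Let $a\ge1$ and $v=u_1^t$, and put
$$A_i=\rho(v[i]),\qquad X_i=\operatorname{cap}_{K'}\rho(c_0v[1{:}i]),\qquad V_i=\Gamma_{a-1}(v[i+1{:}]c_1,u_2,\dots,c_a).$$
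The $V_i$ are bounded. Also $V_{i-1}\le A_iV_i$. Indeed, deleting a first transition cannot increase the cost, so the difference is the leading coefficient of a function counting $O(|w|^{a-1})$ runs.

In (5) for $K'$, take a finite difference in each of the $a$ exponents. Terms with $i$ in $c_0$ disappear, because they lie in $\mathcal P_{a-1}$. The term $X_{|w|}$ and those with $i$ after $v$ disappear, because they do not depend on $t$. Hence
$$t\,\Gamma_a+O(1)=\sum_{i=1}^{|v|}(X_{i-1}A_i-X_i)V_i.$$

Let $X_i'=\operatorname{cap}_K\rho(v[1{:}i])$. The matrices $Y_i=X_i-ZX_i'$ are bounded, and nonnegative by the choice of $K'$. Thus
$$\sum_i(Y_{i-1}A_i-Y_i)V_i\ge\sum_i(Y_{i-1}V_{i-1}-Y_iV_i)\ge-O(1).$$
It follows that $t\,\Gamma_a+O(1)\ge Z\sum_i(X'_{i-1}A_i-X'_i)V_i$.

Let $R=\operatorname{cap}_K\rho(c_1)\prod_{i\ge2}(\delta^K(u_i)\operatorname{cap}_K\rho(c_i))$. A product of two capped matrices has entries at most $nK^2$, so induction gives $V_i\ge\operatorname{cap}_K\rho(v[i+1{:}])\,R$. By (5), $t\,\Gamma_a+O(1)\ge Z\rho_1^K(v)R$. Divide by $t$ and let $t\to\infty$. ∎

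### 5.2 Deleting factors

**Lemma 5.2.** *For every map $b:A^+\to\mathbb N$, there is $L$ such that each word of length $L$ has a factorization $\alpha u\beta$ satisfying:*

- *$u\ne\varepsilon$, $\mu(u)$ is idempotent, $\mu(\alpha u)=\mu(\alpha)$ and $\mu(u\beta)=\mu(\beta)$;*
- *$\rho(\alpha u\beta)-\rho(\alpha\beta)\ge\operatorname{cap}_{b(u)}\delta(\alpha,u,\beta)$.*

*Proof.* We look for a factor $y\,u\,y'z$ such that, for some idempotent $e$,
$$y,y'\in L_e^n,\qquad u=y'vy\ne\varepsilon,\qquad v\in L_e,\qquad z\in L_e^{b(u)+2n}.$$

In a forest of a word without such a factor, the lengths of the nodes are bounded in terms of their height. To see this inductively, consider a list whose children have bounded length. Among a bounded number of its first children, two separated sequences of $2n$ children spell the same words. They give a factor $yy'vyy'=yuy'$, where $u$ belongs to a fixed finite set. Fewer than $b(u)+2n$ children can follow. So every long enough word has the required factor.

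Now
$$\rho(yu^{t+1}y'z)-\rho(yu^ty'z)=\bigl(\rho(yu)-\rho(y)\bigr)\,\rho\bigl(y'(vyy')^tz\bigr).$$
The first factor is nonnegative by Lemma 2.3(4). The second, capped at $b(u)$, is independent of $t$ by Lemma 2.3(2, 3). Multiply by the matrices of the surrounding context, and compare $t=0$ with $t\to\infty$. ∎

**Lemma 5.3.** *Fix a word $v$ and states $s,s'$. There is a set of at most $\rho_1^K(v)_{ss'}/K$ positions with the following property. Suppose that $v'$ is obtained by replacing a factor $W$ that avoids these positions by a word $W'$ with $\rho(W')\le\rho(W)$. Then*
$$\rho_1^K(v)_{ss'}-\rho_1^K(v')_{ss'}\ge\operatorname{cap}_K\bigl(\rho(v)-\rho(v')\bigr)_{ss'}.$$

*Proof.* Let $x_i$ be row $s$ of $\operatorname{cap}_K\rho(v[1{:}i])$, and let $y_i$ be column $s'$ of $\operatorname{cap}_K\rho(v[i+1{:}])$. Put $A_i=\rho(v[i])$ and $o_i=x_{i-1}A_i-x_i\ge0$. By (5),
$$\rho_1^K(v)_{ss'}=x_{|v|}y_{|v|}+\sum_io_iy_i.$$
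Select the positions $i$ such that, in some coordinate, $o_i$ is positive and $y_i$ equals $K$. Each contributes at least $K$ to the sum.

For $W=v[a+1{:}b]$, put
$$R(v)=\sum_{i\le a}o_iy_i+x_a\rho(W)y_b+\sum_{i>b}x_{i-1}(A_iy_i-y_{i-1}).$$
Telescoping gives
$$R(v)-\rho_1^K(v)_{ss'}=\sum_{a<i\le b}o_i\bigl(\rho(v[i+1{:}b])y_b-y_i\bigr).$$
This is nonnegative, and it is zero if $W$ contains no selected position.

Define $R(v')$ in the same way, using $W'$. In the first sum, the $o_i$ are unchanged and the $y_i$ can only decrease. In the last sum, the nonnegative vectors $A_iy_i-y_{i-1}$ are unchanged and the $x_{i-1}$ can only decrease. Therefore
$$\rho_1^K(v)_{ss'}-\rho_1^K(v')_{ss'}\ge R(v)-R(v')\ge x_a\bigl(\rho(W)-\rho(W')\bigr)y_b,$$
which gives the claim. ∎

**Lemma 5.4.** *Let $e$ be idempotent, and assign an integer $K_\xi\ge1$ to every $e$-direction $\xi$. There are $K$ and a finite set $\Xi$ of $e$-directions such that, for every $u\in L_e$, some reals $c_\xi\ge0$ satisfy*
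$$\theta(u)=\sum_{\xi\in\Xi}c_\xi\theta(\xi),\qquad \delta^K(u)\ge\sum_{\xi\in\Xi}c_\xi\operatorname{cap}_{K_\xi}\delta(\xi).$$

*Proof.* On the $e$-directions with a given middle word $z$, the vector $\theta$ takes finitely many values. By Dickson's lemma, these directions contain a finite set $\Xi_z$ with the following property: each such direction $\eta$ has some $\xi\in\Xi_z$ with $\theta(\xi)=\theta(\eta)$ and $\delta(\xi)\le\delta(\eta)$.

Let $b(z)\ge1$ bound the $K_\xi$ for $\xi\in\Xi_z$, and take $L$ from Lemma 5.2. Put
$$\Xi=\bigcup_{1\le|z|\le L}\Xi_z,\qquad b_0=\max_{1\le|z|\le L}b(z),\qquad K=2n^2b_0L.$$

Let $\Theta(v)$ count all positions of $v$ by prefix type, letter and suffix type. We claim that every $v\in L_e$ has a multiset $S$ of at most $|v|$ elements of $\Xi$, and a word $v_0$ of length less than $L$, such that
$$\Theta(v)=\Theta(v_0)+\sum_{\xi\in S}\theta(\xi),\qquad \rho_1^K(v)\ge\sum_{\xi\in S}\operatorname{cap}_{K_\xi}\delta(\xi).$$

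We use induction on $|v|$, the case $|v|<L$ being trivial. Call an entry of $\rho_1^K(v)$ small if it is less than $b_0|v|$. For all small entries together, Lemma 5.3 selects fewer than $|v|/(2L)$ positions. Some factor of length $L$ avoids them all.

Apply Lemma 5.2 inside this factor. We obtain $v=\alpha z\beta$ and a shorter word $v'=\alpha\beta\in L_e$. For $\eta=(\alpha,z,\beta)$, we have
$$\Theta(v)-\Theta(v')=\theta(\eta),\qquad \rho(v)-\rho(v')\ge\operatorname{cap}_{b(z)}\delta(\eta).$$
Add the corresponding $\xi\in\Xi_z$ to the multiset of $v'$. On small entries, the required inequality follows from Lemma 5.3. On the other entries, it holds because its right side is at most $b_0|v|$. This proves the claim.

Apply the claim to $u^t$, divide by $t$, and pass to a subsequence along which the coefficients converge. ∎

### 5.3 A uniform threshold

**Proposition 5.5.** *Consider a valid $j$-decomposition with $j\ge1$. There is $K$ such that, for every typed scheme with $j$ slots and all $u_i\in L_{e_i}$,*
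$$F\bigl(\operatorname{cap}_KC,(\theta(u_i))_i,(\delta^K(u_i))_i\bigr)\in\Lambda.$$

*Proof.* There are finitely many signatures and tests. For each signature, Dickson's lemma gives finitely many minimal families $C$. By monotonicity, it suffices to treat one signature, one test $\lambda$ and one family $C$.

Write $\lambda F=G(\theta)+G'(D)$. Both forms are multilinear. The coefficients of $G$ are integers, and those of $G'$ lie in $\mathbb N\cup\{\infty\}$. Replacing $C$ by $\operatorname{cap}_KC$ leaves coefficients at least as large as those of $\operatorname{cap}_KG'$.

It is therefore enough to prove the following for every such pair of forms. If $G(\theta(\xi))+G'(\delta(\xi))\ge0$ for all tuples of directions, then for all large enough $K$,
$$G(\theta(u_1),\dots,\theta(u_j))+(\operatorname{cap}_KG')(\delta^K(u_1),\dots,\delta^K(u_j))\ge0\quad\text{for all }u_i\in L_{e_i}.\tag{6}$$

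We use induction on the number of arguments. With no argument, take $K\ge|G|$. Otherwise, each first direction $\xi$ gives forms $G_\xi=G(\theta(\xi),\cdot)$ and $G'_\xi=G'(\delta(\xi),\cdot)$. Induction supplies a threshold $K_\xi$ for them.

Apply Lemma 5.4 to these thresholds, and increase $K$ beyond all $K_\xi$ with $\xi\in\Xi$. Coefficientwise, we have
$$(\operatorname{cap}_KG')(\operatorname{cap}_{K_\xi}\delta(\xi),\cdot)\ge\operatorname{cap}_{K_\xi}G'_\xi.$$
So the left side of (6) is at least the combination, with coefficients $c_\xi$, of the left sides for $(G_\xi,G'_\xi,K_\xi)$. These are nonnegative. ∎

## 6 From valid decompositions to lower degree

This section proves Proposition 4.3. After rescaling, assume $f=h+\psi$.

Suppose first that $j=0$. Choose $K\ge1$ with $K\ge\max|\psi|$, and obtain $h_0\preceq h$ by keeping only the $K$-light runs of each generator. Then $h_0\ge\min(h,K)$. So $h_0+\psi\in\mathcal P_0$ is nonnegative, and hence is a generator. Thus $f\in\mathcal C$.

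Let now $j\ge1$. Take $K$ from Proposition 5.5, and let $K'=n^2K^3$. In this section, lightness and cost refer to $K'$, and *stable* means $(K'+1)$-stable.

Let $g^{(a)}$ count the accepting runs of $g$ of cost exactly $a$, for $a\le j$. Let $g^{(j+1)}$ count the remaining ones. These functions are generators. Expand the products to get $h=h_0+h_1$, where
$$h_0=\sum_{(g_l)\in\mathcal T}\ \sum_{\sum a_l\le j}\ \prod_lg_l^{(a_l)},\qquad h_1=\sum_{(g_l)\in\mathcal T}\ \sum_{\sum a_l>j}\ \prod_lg_l^{(a_l)}.$$
Proposition 5.5 controls $\psi+h_0$ up to the span that occurs in $\Lambda$. We shall compensate for that span using $h_1$.

### 6.1 Summing over sites

Choose definably a $\mu$-forest $\mathcal F$ of the input, of height at most $H$. The empty input can be ignored, since it only affects $\mathcal P_0$.

Let $\nu$ refine $\mu_{K'+1}$ and recognize all entries of $\rho_a^{K'}$ for $a\le j$. Replace each list of $\mathcal F$ by a $\nu$-forest whose leaves are the children of that list. This gives a definable $\nu$-forest $\mathcal G$ of bounded height.

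A *site* is a child of a list of $\mathcal G$ that has a left sibling and at least $j+1$ right siblings. We attach the following data to it.

- Its *reach* is the factor from its previous sibling to its $(j+1)$-th next sibling, inclusive.
- Its *frontier* consists of its positions that lie in no site strictly below it. They spell a word of bounded length, the *frontier word*.
- It has $j$ *candidates*. Let $k_0=K'+1+2n$. Suppose that its next $j$ siblings together contain at least $jk_0$ children of the underlying list of $\mathcal F$. Then the candidates are the first $j$ consecutive sequences of $k_0$ such children. Otherwise, they are these $j$ siblings.
- Its *zone* is the union of its candidates.

Candidates are disjoint, stable, and of the same type as the site. A zone consists of at most $jk_0$ consecutive children in $\mathcal F$.

Replacing a site by its frontier word preserves its $\nu$-image. It also preserves the $\nu$-images of the prefix and suffix at each frontier position. This is because every deleted sequence lies between two siblings with the same idempotent image.

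A tuple of sites is *generic* if their reaches are pairwise disjoint. Each position lies in boundedly many reaches, so only $O(|w|^{a-1})$ of the $a$-tuples are not generic.

Consider a generic set $\sigma$ of $a$ sites. Let $u_1,\dots,u_a$ be their frontier words from left to right, and let $c_0,\dots,c_a$ be the factors of $w$ around the sites. Put $\operatorname{lead}_\chi(\sigma)=\operatorname{lead}_\chi(c_0,u_1,\dots,u_a,c_a)$ and
$$\widehat g(\sigma)=I_g\operatorname{cap}_K\rho(c_0)\prod_{i=1}^a\bigl(\delta^K(u_i)\operatorname{cap}_K\rho(c_i)\bigr)J_g.$$
For a generic $j$-tuple $\sigma$, put
$$\operatorname{val}(\sigma)=\operatorname{lead}_\psi(\sigma)+\sum_{(g_l)\in\mathcal T}\ \sum_{(B_l)}\ \prod_l\widehat g_l(\sigma_{B_l}).$$
Here $(B_l)$ ranges over the partitions of $[1{:}j]$ into possibly empty parts of size at most $d$, indexed by the factors.

**Lemma 6.1.** *We have $\;j!\,(\psi+h_0)-\sum_{\sigma\text{ generic}}\operatorname{val}(\sigma)\in\mathcal C+\mathcal P_{j-1}$.*

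*Proof.* The frontiers partition all but boundedly many positions. So if $\nu$ recognizes $\chi\in\mathcal P_a$, then modulo $\mathcal P_{a-1}$, the function $\chi$ is the sum of $\operatorname{lead}_\chi$ over the generic sets of $a$ sites.

Apply this to $\psi$, and to $I_g\rho_a^{K'}J_g$, which equals $g^{(a)}$ modulo $\mathcal P_{a-1}$. For $a\le\min(d,j)$, Lemma 5.1 shows that, modulo $\mathcal P_{a-1}$, the function $g^{(a)}$ is $\sum_\sigma\widehat g(\sigma)$ plus a generator belonging to $\mathcal P_a$.

Now multiply. Terms of $h_0$ with $\sum a_l<j$, or with some $a_l>d$, belong to $\mathcal P_{j-1}$. In the remaining terms, the choices of sites that are not jointly generic also contribute a function of $\mathcal P_{j-1}$. ∎

### 6.2 Reading the input as a pattern

Let $N\ge1$ be a parameter, to be chosen last. The forests and sites do not depend on it.

**Blocks.** Cut the children of each list of $\mathcal F$, from left to right, into *groups* of $Njk_0$ children. The last group may be incomplete. Number the groups modulo $3j(H+2)+1$.

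Fix a residue $\varphi$, called a *phase*.

- A *separator* is a group numbered $\varphi$ that has a complete group on each side. It is cut into $N$ *slices* of $jk_0$ children.
- The *span* of a list with separators extends from its first separator to its last, inclusive.
- A *block* is the stretch between two consecutive separators.

Complete groups, slices and blocks are stable.

The *skeleton* of a block, or of the whole word, is its part of $\mathcal F$ with each maximal span collapsed to a leaf. It records types and group numbers. For fixed $N$ there are finitely many skeletons.

By Corollary 2.4, the contents of a span do not affect the $\mu_{K'+1}$-image of a factor that contains the span and its two neighbouring groups.

**Labels.** A phase $\varphi$ *suits* a site if the children forming its zone, and their ancestors in $\mathcal F$, avoid the groups numbered $\varphi-1,\varphi,\varphi+1$. A site excludes at most $3(H+2)$ phases. Hence any $j$ sites have a common suitable phase.

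For a suitable phase, the zone lies in a chain of nested blocks. The *address* of the site lists the skeletons of the whole word and of these blocks, together with the span entered at each step. It also records the positions of the candidates in the last skeleton.

The *label* of a site consists of its frontier word, its suitable phases, and its address for each of them. Labels are definable and finite in number.

**The scheme of a tuple of labels.** Let $U=(U_1,\dots,U_j)$ be the labels of some $j$ sites of some word, with frontier words $u_i$. Choose a common suitable phase. Merging the common prefixes of the $j$ addresses gives a shape. Its kinds correspond to skeletons, its holes correspond to the spans entered, and slot $i$ is attached at the end of address $i$.

Choose for each $i$ one candidate, called its *piece*, so that the pieces of a kind are disjoint and contain no hole of the shape. This is possible. A kind with $r$ slots has at most $j-r$ holes, so each slot has at least $r$ candidates without a hole. Repeatedly select the available candidate that ends first, among the slots still unassigned. Each selection meets at most one candidate of any other slot.

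Define the typed scheme $S_U$ as follows. Take $x_i=u_i$. Obtain $w_\kappa$ by reading the skeleton, with two changes:

- each span that is not a hole is replaced by a fixed word of its type;
- the piece $z$ of slot $i$ is replaced by $z\,(\text{slot }i)\,z$.

Let $\Phi_U$, $\Phi_U^+$ and $\Lambda_U$ be the sets attached to its signature. Proposition 5.5 gives
$$F_U:=F\bigl(\operatorname{cap}_KC,(\theta(u_i))_i,(\delta^K(u_i))_i\bigr)\in\Lambda_U.$$

**The pattern of a word.** Suppose that the skeleton of $w$ is the root kind of $S_U$. We build a pattern $T_U(w)$ with root $w$. In each hole of a node, read the corresponding span from left to right.

- A block whose skeleton is a kind directly below this hole gives a child, which is treated recursively. Other blocks are skipped.
- Each slice gives a fixed token-free sequence of subtrees. We choose it to contain an occurrence of every token-free sequence for this hole with at most $d$ buds. Its size depends only on the shape and on $d$.

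A site labelled $U_i$ places token $i$ in the node at the end of its address. For a family $\sigma$ of such sites, denote the resulting pattern by $T_U(w,\sigma)$.

**Lemma 6.2.** *If $\sigma$ is a generic tuple with labels $U$, then $\operatorname{val}(\sigma)=F_U(T_U(w,\sigma))$.*

*Proof.* Fix $B\subseteq[1{:}j]$ and let $p=\operatorname{core}(T_U(w,\sigma_B))$. Take $\xi_i=(\varepsilon,u_i,\varepsilon)$. By (3), it suffices to show that the gaps of $w$ around the sites $\sigma_B$ have the same $\mu_K$-images as the gaps of $W_m(p,t)$. We pass from the former to the latter in three steps, each justified by Corollary 2.4(1).

First, for $i\in B$, replace the piece $z$ of $\sigma_i$ by $zu_i^m\,\square\,u_i^mz$. Let $\square$ delimit the gaps in place of $\sigma_i$. Let $y$ be the first sibling in the reach. The gap on the left used to end with $y$, and now ends with $yvu_i^m$ for some $v\in L_{e_i}$. The words $y$ and $u_i$ are stable with the same image, so the image of the gap is unchanged. On the right, use the last sibling in the reach. These changes do not interfere, because the reaches are disjoint.

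Second, in the nodes of $p$, replace every other piece $z$ by $zvz$, where $v$ is the word of the slot without its token. Such a piece is stable, since its image is determined by the skeleton. Also replace the spans that are not holes by their fixed words.

Third, in the holes of these nodes, replace each maximal stretch outside the children in $p$ by the corresponding factor of $W_m(p,t)$. Both have the type of the hole. On each side lies a complete group numbered $\varphi\pm1$, which is stable and contains no piece.

We have obtained exactly the gaps of $W_m(p,t)$. ∎

For a pattern $p$ with token set $B$, define
$$\langle p\rangle_U(w)=\sum_{(\sigma_i)_{i\in B}}[p](T_U(w,\sigma)),$$
where $\sigma_i$ ranges over the sites labelled $U_i$. The value is zero if $w$ has the wrong skeleton. This counts a definable family of size $O(|w|^{\deg p})$, so it is a generator when $\deg p\le d$.

For a function $G$ on complete patterns, define $\langle G\rangle_U$ likewise, by summing over all $j$-tuples labelled $U$. The sites are chosen independently, so a monomial $\pi=\prod_l[p_l]$ satisfies
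$$\langle\pi\rangle_U=\prod_l\langle p_l\rangle_U\in\mathcal C.$$
Put
$$E=\sum_U\ \sum_{\pi\in\Phi_U^+}\langle\operatorname{core}(\pi)\rangle_U.$$

The signature, the capped matrices and the frontier words determine $F_U$. These data range over a finite set that is independent of $N$. So there is $\gamma_0\ge1$, independent of $N$, such that each $F_U+\gamma_0\sum_{\pi\in\Phi_U^+}\operatorname{core}(\pi)$ is a nonnegative combination of reduced monomials.

Non-generic tuples contribute only a function of $\mathcal P_{j-1}$ to $\langle F_U\rangle_U$. Lemmas 6.1 and 6.2 therefore give
$$j!\,(\psi+h_0)+\gamma_0E\in\mathcal C+\mathcal P_{j-1}.\tag{7}$$

### 6.3 Compensating with the terms of higher degree

It remains to show that $\gamma_0E\preceq h_1$ when $N$ is large enough.

**Lemma 6.3.** *If $\pi$ is a non-reduced monomial, then $N\langle\operatorname{core}(\pi)\rangle_U\preceq\langle\pi\rangle_U$.*

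*Proof.* Let $p$ be a factor with a bud. Every span begins and ends with a separator, and has one between any two blocks. Each separator has $N$ slices. Hence every occurrence of $\operatorname{core}(p)$ extends to at least $N$ occurrences of $p$.

Discard the lexicographically first $N$ extensions of each. Counting the remaining ones shows that $\langle p\rangle_U-N\langle\operatorname{core}(p)\rangle_U$ is a generator. Now multiply over the factors. ∎

**Lemma 6.4.** *There is $\gamma_1\ge1$, independent of $N$, such that $\sum_U\sum_{\pi\in\Phi_U}\langle\pi\rangle_U\preceq\gamma_1h_1$.*

*Proof.* Suppose that $g$ supports $p$, and that $p$ has token set $B$. Consider one occurrence counted by $\langle p\rangle_U(w)$. Its *regions* are the pieces of its tokens, the blocks that are buds of the occurrence, and the slices that contribute a node to it. They are pairwise disjoint stable factors. Their number is at least $a(p)$, where $a(p)=|B|$ if $p$ is reduced, and $a(p)=|B|+1$ otherwise.

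*Finding a run.* Read $w$ as a composition of relations, using $e^\sharp$ for each region of type $e$, and types elsewhere. We check by induction on the nodes that this composition contains the relation attached to $p$.

Outside the holes, the two agree because $ee^\sharp e=e^\sharp$. In a hole of type $e$, the nodes coming from one slice contribute a relation $eRe$. Here $R\subseteq e$, and its pairs join distinct components because these subtrees contain a bud. So $eRe\subseteq e^\sharp$ by Lemma 2.3(1). Finally, every block has a slice on each side. Its relation, $e$ or $e^\sharp$, absorbs the adjacent factor $e$ in the relation of $p$.

Thus some accepting run of $g$ crosses each region by a pair of the corresponding $e^\sharp$. By stability, each such pair is joined by more than $K'$ runs. We can therefore make the run non-light on every region. It then has cost at least $a(p)$, and changes component in every region. Assign to the occurrence the least accepting run with these two properties. This assignment is definable.

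*Bounding its multiplicity.* A run changes component fewer than $n$ times. A position lies in boundedly many blocks, slices and zones, with bounds independent of $N$. Each slice contributes boundedly many nodes. Hence, for fixed $U$ and $p$, each run is assigned at most $\gamma$ times, for some integer $\gamma$ independent of $N$.

For a run, let $\mathcal L$ be the set of labels of the sites whose zone contains a change of component. Its size is also bounded independently of $N$. For an assigned run, it contains every $U_i$ with $i\in B$. Let the generator $g^{(a),\mathcal L}$ count the runs of $g^{(a)}$ with label set $\mathcal L$. Then
$$\langle p\rangle_U\preceq\gamma\sum_{a\ge a(p)}\ \sum_{\mathcal L\supseteq\{U_i:\,i\in B\}}g^{(a),\mathcal L},$$
because the difference counts runs of $g$ with definable weights in $[0{:}\gamma]$.

*Multiplying.* Multiply these inequalities over the factors of $\pi\in\Phi_U$. Since $\pi$ is not reduced, each resulting product $\prod_lg_l^{(a_l),\mathcal L_l}$ has $\sum_la_l>j$. It is therefore a term of $h_1$, once $h_1$ is expanded according to label sets.

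Such a term is used for $U$ only if all the $U_i$ belong to $\bigcup_l\mathcal L_l$. So it is used by a number of pairs $(U,\pi)$ that is bounded independently of $N$. ∎

*Proof of Proposition 4.3 for $j\ge1$.* Let $\gamma_2\ge1$ bound all $a_\pi$ and $|b'_\pi|$ in (2), over the finitely many signatures. Apply $\langle\cdot\rangle_U$ to (2) and sum over $U$. Lemmas 6.3 and 6.4 give
$$(N-\gamma_2)E\ \preceq\ \gamma_2\sum_U\sum_{\pi\in\Phi_U}\langle\pi\rangle_U\ \preceq\ \gamma_1\gamma_2h_1.$$
None of $\gamma_0,\gamma_1,\gamma_2$ depends on $N$. Choose $N\ge\gamma_2+\gamma_0\gamma_1\gamma_2$. Then $\gamma_0E\preceq h_1\preceq j!\,h_1$. Together with (7), this gives $j!\,f\in\mathcal C+\mathcal P_{j-1}$. ∎

## 7 Outlook

For unary outputs, the width of a pebble transducer can be minimized effectively. Our algorithm runs two searches in parallel, and we prove no complexity bound for it. Finding one is a natural next question.

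Another question concerns transducers whose blind calls keep the pebbles already on the input. Products may then occur under sums over positions. This defines a different hierarchy, which our theorem does not cover.

## A Proof of Lemma 2.2

One direction is clear. For the other, write $f=P(g_1,\dots,g_k)/c$, where $c$ is a positive integer and $P$ has coefficients in $\mathbb N$.

The function $g_i'=\lfloor g_i/c\rfloor$ is a generator, obtained by counting every $c$-th accepting run in lexicographic order. Indeed, the rank of a run modulo $c$ is definable. The residues $r_i$ of the $g_i$ modulo $c$ partition $A^*$ into regular languages, whose indicator functions are generators.

On a nonempty class we have
$$f=P_r(g_1',\dots,g_k')+P(r)/c,\qquad P_r(X)=\bigl(P(cX+r)-P(r)\bigr)/c.$$
The polynomial $P_r$ has coefficients in $\mathbb N$. Since $f$ is integer-valued, $P(r)/c\in\mathbb N$ as well. Multiply by the indicator functions and add. ∎

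## B Proof of Lemma 2.3

**(1)** The equalities follow from the definition and the transitivity of $e$.

Suppose that a pair of $e^\sharp$ lies in one component. Then so do its looping states $r\ne r'$. Take $z\in L_e$ and a word $z'$ leading from $r'$ to $r$. There are two cycles at $r$ labelled $zzz'$, which is impossible.

For the last assertion, every pair of $e=e^{n+1}$ factors through a looping state. A pair of $eRe$ thus passes through a looping state on each side of $R$. These two states lie in distinct components, so they are distinct.

**(2)** Move to $r$ on the first factor and leave $r'$ on the last. Switch from $r$ to $r'$ on any one of the other $k-2$ factors.

**(3)** Factor $x$ and $y$ into $n$ words of $L_e$ each. A run repeats a state among the $n+1$ boundaries in $x$, and that state is looping. The same holds in $y$.

Take the first looping boundary in $x$ and the last one in $y$. The factor between them has type $e$. If the endpoints of the run are not in $e^\sharp$, these boundaries carry the same state, and the run between them is the unique cycle. The run is thus determined by its two outer parts, whose possible values do not depend on the presence or the choice of $v$.

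**(4)** Write $y=y_1\cdots y_n$ with $y_i\in L_e$. Given a run on $y$, take its first looping boundary, say after $y_i$. Insert there the cycle labelled $y_{i+1}\cdots y_n\,v\,y_1\cdots y_i$. This gives a run on $yvy$ from which the original run can be recovered. For $v^n$, insert the cycle labelled $v$ instead. ∎
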